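\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{defi}[tm]{Definition}

\newcommand\rat{{\mathbb Q}}
\newcommand\zed{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\fX{{\mathfrak X}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\Hp{H^{2n}_{\rm prim}}
\newcommand\df{\operatorname{def}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\pf{\noindent{\em Proof.} }
\newcommand\epf{\hspace*{\fill}$\Box$\medskip}

\title{Singularities of primitive cohomology classes\\ in an arbitrary embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
De Cataldo and Migliorini have shown that, in a sufficiently ample
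embedding of a projective manifold of dimension $2n$, the Green-Griffiths
invariants of a rational primitive class detect its global and local
triviality. We prove this with integer coefficients and for every
embedding, apart from exceptions which we characterize. They are the
quadrics, the Grassmannians $\Gr(2,2k)$, the Cayley plane, the Fano
fibrations whose fibers have dual defect equal to the dimension of the base,
and the prime Fano manifolds of index $n+1$ satisfying one of two numerical
conditions. Up to dimension six we list them. In a final section we show
that an undetected class is always algebraic.
\end{abstract}

\tableofcontents

\section{Introduction}
In \cite{GG}, Green and Griffiths, building on work of Thomas \cite{Th},
have related the Hodge Conjecture (HC) to the singularities of normal
functions. In \cite{dCM}, de Cataldo and Migliorini attach to a primitive
class $\zeta\in H^{2n}(X,\rat)$ on a manifold $X^{2n}\subset\PP^d$ a global
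invariant $s(\zeta)$ and, for each hyperplane section $X_p$, a local
invariant $s(\zeta)_p$. Their main result, Proposition 3.7, says that these
vanish exactly when $\zeta$, respectively $\zeta|_{X_p}$, does. For the local
statement they replace the hyperplane class $L$ by $mL$, $m\gg0$. See
\cite{BFNP} for a parallel treatment.

The role of $m\gg0$ is to make the vanishing cycles non-zero in rational
cohomology. Under that assumption the result can also be read off from
Beilinson's note \cite{Be}, and its global part is dual to Schnell's theorem
on the tube mapping \cite{Sch}. The best bound known to us is due to Dimca
and Saito \cite[Theorem 6]{DS}: the assumption holds if $L$ is a sum of two
very ample classes (three if $X=\PP^{2n}$). For arbitrary $L$, the surfaces
with zero vanishing cycles were found by Zak \cite{Zak}, and there is a
partial description of the fourfolds in \cite{LS}. The question of higher
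dimensions is raised in \cite{Lv}.

In this paper the embedding is arbitrary and the coefficients may be
integral. Theorem \ref{detect} shows that the invariants detect global and
local triviality unless $X$ is {\em exceptional}, in which case both
statements fail. Theorem \ref{class}, our main result, says which manifolds
are exceptional. In particular, an exceptional manifold is covered by lines
$l$ with $-K_X\cdot l\geq n+1$. Thus no condition on the embedding is needed
if $X$ is not uniruled. Theorem \ref{alg} shows that the primitive
cohomology of an exceptional manifold is spanned by one algebraic class.

Theorem \ref{class} gives necessary and sufficient conditions in every
dimension, and an explicit list for $2n\leq6$. We do not obtain an explicit
list in higher dimensions. Such a list, in all dimensions, would include the
classification of dual defective prime Fano manifolds.

The proof studies the divisor in the conormal variety along which the
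Hessian degenerates. We show that it is contracted in the dual space, with
lines or quadrics as fibers. The models for this are Ein's work on dual
defective manifolds \cite{Ein} and their reduction to the Fano case in
\cite{BFS,BSW}.

$\S$\ref{prel} collects preliminaries. $\S$\ref{res} contains the detection
theorem and the statement of the classification, which is proved in
$\S$\ref{proof}. $\S$\ref{hc} deals with algebraicity.

\section{Hyperplane sections and lines}
\label{prel}

\subsection{Set-up}
We work over ${\mathbb C}$. Cohomology is rational unless coefficients are
indicated. Let:

- $X\subsetneq\PP^d$ be a connected, nondegenerate projective manifold of
dimension $2n\geq2$, with hyperplane class $L$;

- $\PP$ be the dual space, $h$ its hyperplane class, and $X^\vee\subset\PP$
the dual variety;

- $X\stackrel{q}{\leftarrow}\fX\stackrel{\pi}{\to}\PP$ be the family of
hyperplane sections $X_p$, a smooth one being denoted by $X_t$;

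- $A$ be $\zed$ or $\rat$, and $\Hp(X,A)$ be the kernel of the cup product
with $L$ on $H^{2n}(X,A)$, which is also the kernel of the restriction to
$X_t$;

- $V\subset H^{2n-1}(X_t)$ be the span of the vanishing cycles.

\smallskip
The vanishing cycles are conjugate up to sign, and
$H^{2n-1}(X_t)=H^{2n-1}(X)\oplus V$ by Hard Lefschetz. For this, and for the
standard facts which follow, see \cite{SGA,Ein}.

The conormal variety $\Lambda=\{(x,p)\,|\,x\in{\rm Sing}\,X_p\}$ is a
projective bundle over $X$ of total dimension $d-1$. Let
$\psi:\Lambda\to\PP$ be the projection. The Hessian of the equation of $X_p$
at $x$ is a quadratic form $\beta$ on $T_xX$ with values in $\cO(L+h)$, and
$\ker\beta=\ker d\psi$. The generic corank of $\beta$ is the dual defect
$\df X={\rm codim}\,X^\vee-1$. The same definitions apply to any manifold
$Y\subsetneq\PP^d$. If $k=\df Y>0$, a general tangent hyperplane is tangent
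along a linear $\PP^k$. The lines in it, the {\em contact lines}, satisfy
\cite[$\S$2]{Ein}
\begin{equation}\label{ein}
-K_Y\cdot l=(\dim Y+k+2)/2 .
\end{equation}

Suppose $\df X=0$. Then $\psi$ is birational onto $X^\vee$. The {\em Hessian
divisor} $R=\{\det\beta=0\}\subset\Lambda$ satisfies
\begin{equation}\label{can}
R\sim 2K_X+2n(L+h),\qquad K_\Lambda\sim R+L-dh .
\end{equation}
Let $\Phi$ be the equation of $X^\vee$ and $r$ its degree. By biduality,
\begin{equation}\label{grad}
\Phi'(p)=G(x,p)\,x\quad\mbox{on }\Lambda,\qquad
G\in H^0(\Lambda,(r-1)h-L),
\end{equation}
where $\Phi'$ is the gradient. The section $G$ vanishes exactly over
${\rm Sing}\,X^\vee$.

Let $D\subset X^\vee$ be the set of $p$ such that $X_p$ has a single
singular point, a node. It is empty if $\df X>0$. Otherwise it is identified
with a dense open subset of $\Lambda\setminus R$. For $p\in D$ let
$\Theta_p\simeq A$ be the top cohomology of the vanishing sphere. There is an
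exact sequence
\begin{equation}\label{node}
H^{2n-1}(X_t,A)\to\Theta_p\to H^{2n}(X_p,A)\to H^{2n}(X_t,A),
\end{equation}
whose first map is the pairing with the vanishing cycle $\nu$.

A {\em ruling} of a nondegenerate quadratic space of even dimension, or of
its quadric, is one of the two families of maximal isotropic subspaces. The
orientations of the vanishing sphere, the rulings of $\beta$, and the square
roots of $\det\beta$ in $\cO(K_X+nL+nh)$ define the same double cover of $D$.
We say that $X$ is {\em oriented} if $\df X=0$ and this cover is trivial,
i.e.\ the local system $\Theta$ is constant.

\subsection{The sheaf of relative cohomology}
Let $\rho:(X\times\PP)\setminus\fX\to\PP$ be the projection, and set
$\cE=R^{2n}\rho_!A$. Thus $\cE_p=H^{2n}(X,X_p;A)$, and $\cE$ maps to the
constant sheaf $H^{2n}(X,A)$. Let $\partial:H^{2n-1}(X_t,A)\to\cE_t$ be the
coboundary.

\begin{lm}\label{sheaf}
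{\rm (i)} The stalks of $\cE$ are torsion free. For a polyhedron $T$ mapping
to $\PP$ we have $H^0(T,\cE)=H^{2n}(X\times T,\fX_T;A)$. Moreover
$H^0(\PP,\cE)=0$.

\noindent
{\rm (ii)} Local sections of $\cE$ extend uniquely across subvarieties of
codimension at least two.

\noindent
{\rm (iii)} For $p\in D$ and nearby $t$ there is an exact sequence
$0\to\cE_p\to\cE_t\stackrel{c}{\to}\Theta_p$, and the local monodromy is
$e\mapsto e\pm c(e)\,\partial\nu$.
\end{lm}
\pf
The fibers of $\rho$ are smooth and affine of dimension $2n$. Hence
$R^j\rho_!A=0$ for $j<2n$, and $\cE_p=H_{2n}(X\setminus X_p,A)$ is torsion
free. The formula for $H^0(T,\cE)$ follows by base change. For $T=\PP$ it
gives $H^{2n}_c$ of an ${\mathbb A}^d$-bundle over $X$, which is zero.

Let $i$ be the inclusion of a subvariety of codimension at least two. With
field coefficients, $R\rho_![2n+d]$ of the constant sheaf lies in
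${}^pD^{\geq0}$, since $\rho$ is affine \cite[4.1.2]{BBD}. So $i^!R\rho_!$ of
the constant sheaf lies in degrees $\geq2n+2$. Applying this to all
${\mathbb F}_\ell$ gives the same bound for $\zed$. This proves (ii).

The complex $R\rho_!A$ differs from $R\pi_*A[-1]$ by a constant complex, so
the two have the same vanishing cycles. Thus (iii) is the Picard-Lefschetz
formula.
\epf

\subsection{Lines and rulings}
Suppose that $X$ is covered by the lines $l$ of a fixed numerical class, and
put $i=-K_X\cdot l$. For general $x$, those through $x$ form a smooth variety
$\cC\subset\PP(T_xX)$ of pure dimension $i-2$. Its affine tangent space at
$l$ is the fiber $T^+_l$ at $x$ of the ample part of $T_X|_l$ \cite{Hw}. For
every $(x,p)\in\Lambda$, the cone $J_x$ swept out by these lines lies in
$X_p$, and $\cC$ lies in the quadric $\{\beta=0\}$.

\begin{lm}\label{two}
Suppose that $i\geq n+1$, and that some line $l'\not\equiv l$ also has
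$-K_X\cdot l'\geq n+1$. Then $(X,L)\simeq(\PP^n\times\PP^n,\cO(1,1))$.
\end{lm}
\pf
Take a covering component of the Hilbert scheme of lines in the class of
$l$, and a component containing $l'$. Let $a$ be the codimension of the locus
of the second. Through a point of $l'$ the two families sweep out cones of
dimensions at least $-K_X\cdot l-1$ and $-K_X\cdot l'-1+a$
\cite[IV.2.6]{Ko}. These cones meet only at the vertex. Hence $a=0$ and both
anticanonical degrees equal $n+1$. A manifold of dimension $2n$ with two
numerically independent unsplit covering families of this degree is
$\PP^n\times\PP^n$ \cite[Theorem 1.1]{Oc}.
\epf

On a smooth quadric $Q\subset\PP^{2n-1}$, let $\theta\in H^{2n-2}(Q,\zed)$ be
the difference of the two rulings. It has degree $1$ on one ruling and $-1$
on the other. So its degree on an $(n-1)$-cycle has the parity of the degree
of the cycle. Being primitive, $\theta$ is orthogonal to every cycle lying in
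a smooth hyperplane section of $Q$.

We shall compute with $\theta$ by a degeneration. Let $T=W\oplus T'$ be a
vector space, and let $g_\tau$ multiply $W$ by $\tau$ and fix $T'$. Let
$\cC\subset\PP(T)$ be smooth and equidimensional, and suppose that the scheme
$\cC\cap\PP(W)$ is finite and reduced. Then, as cycles,
\begin{equation}\label{limit}
\lim_{\tau\to0}g_\tau\cC=\sum_{v\in\cC\cap\PP(W)}\PP(v\oplus U_v)
\;+\;(\mbox{a cycle in }\PP(T')),
\end{equation}
where $U_v\subset T'$ is the projection of the affine tangent space of $\cC$
at $v$. Indeed, $\PP(T)\setminus\PP(T')$ is the normal bundle of $\PP(W)$,
and there the limit is the normal cone of $\cC\cap\PP(W)$ in $\cC$
\cite[$\S$5.1]{Fu}.

\begin{lm}\label{hyp}
Let $\cC\subset Q$ be smooth of pure dimension $n-1$ and contained in the
polar hyperplane $v^\perp$ of a point $v$. Then $\theta\cdot\cC=\pm1$ if
$v\in\cC$, and $\theta\cdot\cC=0$ otherwise.
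\end{lm}
\pf
If $v\notin Q$, then $Q\cap v^\perp$ is smooth. If $v\in Q$, write
$v^\perp=v\oplus T'$ and apply (\ref{limit}) with $W=v$. The maps $g_\tau$
preserve the cone $Q\cap v^\perp$, and $Q\cap\PP(T')$ lies in a smooth
hyperplane section.
\epf

\section{The Green-Griffiths invariants in an arbitrary embedding}
\label{res}

\subsection{Definition of the integral invariants}
Let $\zeta\in\Hp(X,A)$. For $U\subset\PP$ open and connected, put
$U^*=U\setminus X^\vee$. Since $q^*\zeta$ vanishes on the smooth fibers, the
Leray spectral sequence assigns to it a class
$$s_U(\zeta)\in H^1(U^*,R^{2n-1}\pi_*A).$$

\begin{defi}
The global invariant is $s(\zeta):=s_\PP(\zeta)$. The local invariant
$s(\zeta)_p$ is the germ of $s_U(\zeta)$ as $U$ shrinks to $p$.
\end{defi}

For $A=\rat$ these are the images of the invariants of
\cite[Definition 3.3]{dCM} under the maps from first intersection cohomology
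to $H^1$. Those maps are injective (\cite[Lemma 3.11]{dCM},
\cite[$\S$2]{BFNP}), so the two notions of vanishing agree.

\begin{defi}
We call $X$ {\em exceptional} if $V=0$ and $\Hp(X,\rat)\neq0$.
\end{defi}

This condition depends only on the pair $(X,L)$.

\subsection{The invariants detect triviality unless $X$ is exceptional}

\begin{tm}\label{detect}
Let $A=\zed$ or $\rat$.

\noindent
{\rm (i)} Suppose that $X$ is not exceptional. For all $\zeta\in\Hp(X,A)$ and
all $p\in\PP$,
$$\zeta=0\iff s(\zeta)=0,\qquad\quad \zeta|_{X_p}=0\iff s(\zeta)_p=0 .$$
{\rm (ii)} Suppose that $X$ is exceptional. Then $X$ is oriented and
$\Hp(X,A)\simeq A$. All the invariants $s(\zeta)$ and $s(\zeta)_p$ vanish,
while $\zeta|_{X_p}\neq0$ for all $\zeta\neq0$ and all $p\in X^\vee$.
\end{tm}
\pf
The implications from left to right in (i) are clear.

Let $V\neq0$. Then $\partial\nu\neq0$, since $V\cap H^{2n-1}(X)=0$. By Lemma
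\ref{sheaf}, for $p\in D$ the local invariants in $\cE_t$ are exactly
$\cE_p$. Hence every section of $\cE$ on $U^*$ extends across $D$, and then
to $U$.

Assume $s_U(\zeta)=0$. Choose a bouquet of circles $T\to U^*$ which is
surjective on fundamental groups. The Leray spectral sequence over $T$ has
two columns, so $\zeta$ pulls back to zero on $\fX_T$. Thus $\zeta$ lifts to
$$H^{2n}(X\times T,\fX_T;A)=H^0(U^*,\cE)=H^0(U,\cE).$$
For $p\in U$ it therefore lifts to $H^{2n}(X,X_p;A)$, and $\zeta|_{X_p}=0$.
For $U=\PP$ we get $\zeta=0$.

Now let $V=0$. The image of $\partial$ is torsion, hence zero. So
$\cE_t=\Hp(X,A)$, and this group is torsion free. If $X$ is not exceptional,
it is zero and there is nothing to prove.

Suppose that $X$ is exceptional. Each $\zeta$ is a section of $\cE$ over
$\PP\setminus X^\vee$. So $q^*\zeta$ vanishes on the preimage of this set,
and all the invariants vanish. The element $c(\zeta)$ is a section of
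$\Theta$ over $D$. If it is zero, then $\zeta$ extends to $H^0(\PP,\cE)=0$.
Hence $\Hp(X,A)$ injects into $H^0(D,\Theta)$. It follows that $D$ is not
empty, that $\Theta$ is constant, and that $\Hp(X,A)\simeq A$. If
$\zeta\neq0$, then $c(\zeta)$ vanishes nowhere, so $\zeta|_{X_p}\neq0$ for
$p\in D$. This condition is closed in $p$.
\epf

\begin{rmk}{\rm
The global statement is asserted for every embedding in the November 2007
version of \cite{dCM}. The exceptional manifolds have to be excluded. The
simplest one is a quadric, for which $H^{2n-1}(X_t)=0$.
}\end{rmk}

\subsection{The exceptional manifolds}

\begin{tm}\label{class}
The manifold $X^{2n}$ is exceptional if and only if one of the following
holds.

\noindent
{\rm (a)} $X$ is a quadric, or the Grassmannian $\Gr(2,n+2)$ with $n$ even,
or the Cayley plane $E_6/P_1$ $(n=8)$, and $L$ is the standard polarization.

\noindent
{\rm (b)} $X$ maps onto a variety $B$ with $\dim B\geq1$, and the general
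fiber $Y$ is a Fano manifold with $-K_Y=(n+1)L$ and $\df Y=\dim B$.

\noindent
{\rm (c)} $\Pic X=\zed L$ and $-K_X=(n+1)L$, and either the cone of lines
through a general point has odd degree, or $\deg X^\vee=n+1$.
\end{tm}

Examples of (b) are the $\PP^n$-bundles over $n$-folds. Examples of the first
alternative in (c) are the smooth codimension two linear sections of
$\Gr(2,n+3)$, $n$ even, where the cone has degree $n+1$. So are the smooth
codimension four linear sections of the spinor tenfold ${\mathbb S}$, where
it has degree $5$. The Lagrangian Grassmannian ${\rm LG}(3,6)$ and
$\Gr(3,7)$, whose duals have degrees $4$ and $7$, satisfy the second.

In all three cases $X$ is covered by lines with $-K_X\cdot l\geq n+1$. In
(b) use (\ref{ein}). In (c) use that $X$ is covered by rational curves of
anticanonical degree at most $2n+1$. We obtain:

\begin{cor}
The conclusions of Theorem \ref{detect}.i hold unless $X$ is covered by lines
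with $-K_X\cdot l\geq n+1$. In particular they hold if $X$ is not uniruled,
if $K_X+nL$ is pseudo-effective, or if $L$ is a sum of two ample integral
classes.
\end{cor}

\begin{cor}
For $2n\leq6$, the exceptional manifolds are the quadrics, the fibrations
over an $n$-fold with general fiber a linear $\PP^n$, and the following:

- for $2n=4$, the linear sections of $\Gr(2,5)$;

- for $2n=6$, the linear sections of ${\mathbb S}$, the manifold
${\rm LG}(3,6)$, and the fibrations over a curve with general fiber a
hyperplane section of $\Gr(2,5)$.
\end{cor}
\pf
We use the classification of Fano manifolds of coindex at most three
\cite{IP}. For a nonlinear complete intersection, $\psi$ is finite. So it has
defect zero and, by Lemma \ref{contr} below, it is exceptional only if it is
a quadric. In (b) this leaves $Y=\PP^n$ and, for $n=3$, the quintic del Pezzo
fivefold. In (c) it leaves the manifolds listed, the Gushel-Mukai sixfolds,
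and the linear sections of $\Gr(2,6)$. For the last two, $\dim V$ is $20$ and
$2$ respectively \cite{DK,Do}.
\epf

\section{Proof of Theorem \ref{class}}
\label{proof}

\subsection{The conditions are sufficient}
We say that $X$ has {\em unbalanced lines} if $\df X=0$ and some covering
class of lines with $-K_X\cdot l=n+1$ has $\theta\cdot\cC\neq0$ on the
quadric $\{\beta=0\}$, for general $(x,p)\in\Lambda$.

\begin{lm}\label{unb}
{\rm (i)} If $X$ is oriented and $V=0$, then $X$ is exceptional.

\noindent
{\rm (ii)} If $X$ has unbalanced lines, then $X$ is exceptional, and
$\zeta\cdot J_x\neq0$ for every primitive $\zeta\neq0$.
\end{lm}
\pf
(i) By (\ref{node}), $\Theta$ is the kernel of specialization in degree $2n$.
It is thus the local system on $X^\vee$ denoted by $L_{01}$ in
\cite[$\S$2.2]{dCM}. By the Decomposition Theorem, $H^0(D,\Theta)\neq0$ is a
summand of $H^{2n}(\fX)$. This gives a class which is zero on the smooth
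fibers and non-zero on the nodal ones. Now $H^*(\fX)$ is generated over
$H^*(X)$ by $h$, which vanishes on the fibers. So some class on $X$ has the
same property.

(ii) The sign of $\theta\cdot\cC$ singles out a ruling, so $X$ is oriented.
Let $p\in D$ be general, with node $x$. Let $\eta\in H^{2n}(X_p)$ be the
image of an integral generator of $\Theta_p$. On the blow-up of the node,
$\eta$ becomes the class of the cycle $\pm\theta$ of the exceptional quadric.
This is the classical description used in \cite{Th}. The strict transform of
$J_x$ cuts that quadric in $\cC$. Hence
$\eta\cdot J_x=\pm\theta\cdot\cC\neq0$. In particular $\eta\neq0$, so $\nu=0$
by (\ref{node}), and (i) applies. Finally $\zeta|_{X_p}$ is a non-zero
multiple of $\eta$, by Theorem \ref{detect}.ii.
\epf

\begin{pr}\label{suff}
The manifolds in {\rm (a)}, {\rm (b)} and {\rm (c)} are exceptional. Those in
{\rm (b)} have unbalanced lines.
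\end{pr}
\pf
In (a), the smooth hyperplane sections are rational homogeneous: a quadric, a
symplectic Grassmannian, or $F_4/P_4$. They have no odd cohomology. Counting
Schubert cells gives $b_{2n}(X)=b_{2n-2}(X)+1$.

In (b), take the class of the contact lines of the fibers. If $\df X>0$, the
contact lines of $X$ have anticanonical degree greater than $n+1$, against
Lemma \ref{two}. So $\df X=0$. Let $(x,p)\in\Lambda$ be general and let $Y$
be the fiber through $x$. The hyperplane $p$ is tangent to $Y$ at $x$. By
specialization it is tangent to $Y$ along a line $v\in\cC$. Then
$\cC\subset\PP(T_xY)\subset v^\perp$, and $\theta\cdot\cC=\pm1$ by Lemma
\ref{hyp}.

In (c), $\df X=0$ by (\ref{ein}). If $\deg\cC$ is odd, so is
$\theta\cdot\cC$. Suppose that $r=n+1$. Then $G$ is a section of
$K_X+nL+nh$, so $R\sim2\,{\rm div}\,G$. The preimage $\Gamma\subset\Lambda$
of a general plane is the normalization of a plane curve of degree $r$. Put
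$\gamma={\rm div}\,G\cdot\Gamma\geq0$. By (\ref{can}) and (\ref{grad}),
$$2g(\Gamma)-2=R\cdot\Gamma+L\cdot\Gamma-2r=\gamma+r(r-3).$$
Hence $\gamma=0$ and the plane curve is smooth. By Zariski's theorem,
$\pi_1(\PP\setminus X^\vee)$ is finite. The Picard-Lefschetz transvections
then have finite order, so $V=0$. Moreover, $R$ and $2\,{\rm div}\,G$ are
linearly equivalent and contracted by $\psi$, hence equal. So $\det\beta$ is
a constant times $G^2$, and $X$ is oriented.
\epf

\subsection{The Hessian divisor is swept out by lines or quadrics}
For the rest of $\S$\ref{proof}, $X$ is exceptional. We set aside the
quadrics and $(\PP^n\times\PP^n,\cO(1,1))$, which fall under (a) and (b).

\begin{lm}\label{contr}
Every component of $R$ has even multiplicity and is contracted by $\psi$.
Some component dominates $X$, and $X$ is not a hypersurface.
\end{lm}
\pf
The multiplicities are even because $X$ is oriented. A general point $(x,p)$
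of a component which is not contracted gives an isolated singularity $x$ of
$X_p$ which is not a node. Its Dynkin diagram is connected and has at least
two vertices \cite[$\S$3]{AGV}. So its Milnor fiber, which lies in some
$X_t$, contains two cycles with non-zero intersection number. They bound in
$X$, contradicting $V=0$.

If $X$ were a hypersurface, $\psi$ would be finite. Then $R=0$, and
(\ref{can}) gives $\deg X=2$. So the fibers of $\Lambda\to X$ have positive
dimension, and $R$ has degree $2n$ on them.
\epf

Let $M$ be a reduced sum of components of $R$ having the same image $S$.
Write $\dim S=d-2-f$, with $f\geq1$. The incidence variety in
$\PP^d\times\PP$ is a contact manifold with contact line bundle $\cO(L+h)$.
It contains two Legendrian submanifolds: $\Lambda$, and the conormal variety
$\Lambda_S$ of $S_{reg}$, which is a $\PP^{f+1}$-bundle over $S_{reg}$.

The contact form vanishes on $\Lambda$. Therefore every subvariety of
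$\Lambda$ mapping onto $S$ lies in the closure of $\Lambda_S$. So for general
$p\in S$, the set $\psi^{-1}(p)$ lies in the fiber $\Pi\simeq\PP^{f+1}$ of
$\Lambda_S$. The fiber $F$ of $M$ is a reduced hypersurface in $\Pi$, say of
degree $e$.

For a component $E$ of $M$, let $C_E$ be a general plane section of
$F\cap E$. Cut $\Lambda$ by $\dim S$ general members of $|h|$ and $f-1$
general members of $|L|$. We get a smooth surface $\Sigma$ on which $\psi$ is
generically finite. The curve $E\cap\Sigma\equiv(\deg S)\,C_E$ is contracted.
Hence
\begin{equation}\label{neg}
E\cdot C_E<0,\qquad E\cdot C_{E'}=E'\cdot C_E .
\end{equation}

\begin{lm}\label{leg}
There is a section $u$ of $\cO_F((1-e)L-M)$ with the following properties.

\noindent
{\rm (i)} If a curve $C\subset F$ lies in $\{u=0\}$ or in ${\rm Sing}\,F$,
then $M\cdot C=e\deg C$.

\noindent
{\rm (ii)} At a general point $x$ of any component of $F$ we have $u\neq0$
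and $\ker\beta=T_xF$.
\end{lm}
\pf
We work over $S_{reg}$, where $M$ is a divisor in both $\Lambda$ and
$\Lambda_S$. Along $M$, the symplectic form of the contact hyperplane gives a
pairing $T\Lambda\otimes T\Lambda_S\to\cO(L+h)$.

Near a point of $M$, choose Darboux coordinates in which $\Lambda_S$ is the
zero section of its $1$-jet space and $\Lambda$ is the $1$-jet of a function
$g$. Let $\phi$ be a reduced equation of $M$. Since $g$ and $dg$ vanish on
$M$, we have $g=u\phi^2$ with $u$ holomorphic. Along $M$ the pairing is the
Hessian of $g$, namely $2u\,d\phi\otimes d\phi$. So the functions $u$ glue to
a section of $\cO_M(L+h)$ tensored with the conormal line bundles of $M$ in
$\Lambda$ and in $\Lambda_S$. Restrict it to $F$.

By generic smoothness, ${\rm Sing}\,F\subset{\rm Sing}\,M$. So along a curve
$C$ as in (i) the pairing is zero, and the Lagrangian subspaces $T\Lambda$
and $T\Lambda_S$ coincide. Thus $K_\Lambda\cdot C=K_{\Lambda_S}\cdot C$. By
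adjunction the two normal bundles of $M$ have the same degree on $C$. This
is (i).

If $u$ vanished on a component of $F$, the pairing would vanish on a
component $E$ of $M$. The argument just given, applied to $E$, would give
$E\cdot C_E>0$, against (\ref{neg}). So $T\Lambda\cap T\Lambda_S=TM$ at a
general point. A vector in $\ker d\psi$ is vertical over $\PP$, and it is
orthogonal to $TM$, which maps onto $TS$. Hence it is tangent to $\Pi$, and
so lies in $TM\cap T\Pi=TF$.
\epf

\begin{pr}\label{types}
We have $R=mM$ with $M$ irreducible and dominating $X$, and
$\cO_F(M)=\cO_F(-1)$. There are two possibilities:

\noindent
{\rm (I)} $F$ is a line and $m=2$;

\noindent
{\rm (II)} $F$ is an irreducible quadric of even dimension $f=m$.

\noindent
The lines $l\subset F$ satisfy $-K_X\cdot l=n+m/2$.
\end{pr}
\pf
First let $S$ be maximal among the images of the components of $R$. Let $M$
be the sum of all the components $E$ with image $S$. No other component meets
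$F$. The multiplicity $m_E$ of $E$ in $R$ is at least the corank $f$. Put
$C=\sum C_E$. By Lemma \ref{leg}.ii,
$$M\cdot C_E\leq(1-e)\deg C_E\leq0 .$$
By (\ref{neg}), $R\cdot C=\sum m_E\,M\cdot C_E\leq f\,M\cdot C$. Adjunction
in $\Lambda_S$ gives $(K_\Lambda+M)\cdot C=(e-f-2)e$. Using (\ref{can}), we
find
\begin{equation}\label{ineq}
(e-f-3)e=(R+M)\cdot C\leq(f+1)(1-e)e .
\end{equation}
Hence $e\leq2$.

If $e=2$, equality holds throughout. So each $m_E$ equals $f$, which is
therefore even. Also $u$ has no zeros, so $\cO_F(M)=\cO_F(-1)$. By Lemma
\ref{leg}.i, ${\rm Sing}\,F$ is finite. Since $f\geq2$, both $F$ and $M$ are
irreducible.

If $e=1$, then $M$ is irreducible, of multiplicity $m\geq f$, and
(\ref{ineq}) reads $(m+1)\,M\cdot C=-(f+2)$. So $M\cdot C=-1$ and $m=f+1$.
Now $u$ is a linear form on $F=\PP^f$, and by Lemma \ref{leg}.i it vanishes
on no line. Hence $f=1$.

In both cases $R\cdot l=-m$, and (\ref{can}) gives $-K_X\cdot l=n+m/2$.

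Next, suppose that a component $E$ has image strictly contained in $S$. Let
$F'\subset\Pi'$ be its general fiber, of degree $e'$, and let $u'$ be the
section given by Lemma \ref{leg}. A line in $F$ misses $E$. Specializing it,
we get a line $l\subset\Lambda\cap\Pi'$ with $E\cdot l=0$. This line meets
the hypersurface $F'$, so it lies in $F'$. By Lemma \ref{leg}.i, $u'$ is not
identically zero on $l$, where it has degree $1-e'$. So $e'=1$ and
$l\equiv C_E$, contradicting (\ref{neg}). Thus all the images are maximal.

Each component $E$ now carries lines $l_E$ with $-K_X\cdot l_E\geq n+1$,
$E\cdot l_E=-1$, and $E'\cdot l_E=0$ for $E'\neq E$. Since $h\cdot l_E=0$,
lines from different components are not numerically equivalent in $X$. The
lines from a dominant component cover $X$. By Lemma \ref{two} there is only
one component.
\epf

We describe how $\beta$ degenerates along $M$. Let $(x,p_0)\in M$ be general,
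and let $(x,p_z)$ be an arc in $\Lambda$ transversal to $M$. Write
$T_xX=W\oplus T'$ with $W=T_xF=\ker\beta_0$. Completing the square, we find
shears $\sigma_z(w,y)=(w,y+z\lambda_z(w))$ such that
$$\beta_z\circ\sigma_z=z^ka_z\oplus b_z .$$
Here $k=2$ in case (I) and $k=1$ in case (II). The forms $a_0$ and $b_0$ are
nondegenerate, because $\det\beta_z$ vanishes to order $m$.

Put $\tau^2=z^k$. The maps $g_\tau\sigma_z^{-1}$ carry the quadrics
$\{\beta_z=0\}$ to a family with smooth limit $Q_0=\{a_0\oplus b_0=0\}$.
Moreover $g_\tau\sigma_z^{-1}g_\tau^{-1}$ tends to a shear $\sigma$ fixing
$T'$, which is the identity in case (II). So, when $\dim\cC=n-1$,
\begin{equation}\label{spec}
\theta\cdot\cC=\theta\cdot\sigma(\lim g_\tau\cC),
\end{equation}
the right hand side being computed on $Q_0$.

\subsection{The case of lines}

\begin{pr}\label{caseI}
In case {\rm (I)}, $\theta\cdot\cC=\pm1$ for the class of $l=F$, and $X$ is
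as in {\rm (b)} or {\rm (c)}.
\end{pr}
\pf
Here $\PP(W)$ is a point of $\cC$. By (\ref{limit}), the cycle in
(\ref{spec}) is one linear space plus a cycle in the smooth section
$Q_0\cap\PP(T')$. So $\theta\cdot\cC=\pm1$, and $\deg\cC$ is odd.

The class of $l$ is extremal (cf.\ \cite{BSW}). Indeed,
$(K_X+nL)\cdot l<0$, so the Cone Theorem gives an extremal rational curve $C$
with $nL\cdot C<-K_X\cdot C\leq2n+1$. If its ray contains a line, this line
is equivalent to $l$ by Lemma \ref{two}. If not, the ray has length $2n+1$.
Then $X$ has Picard number one and the ray contains $l$ after all.

Let $X\to B$ be the contraction and put $b=\dim B$. The general fiber $Y$ is
Fano with $-K_Y=(n+1)L$. If $b=0$, we are in case (c).

Let $b>0$, let $(x,p)\in\Lambda$ be general, and let $Y$ be the fiber through
$x$. Since $\cC\subset\PP(T_xY)$, Lemma \ref{hyp} shows that every point of
$\PP(T_xY^\perp)\simeq\PP^{b-1}$ lies in $\cC$. In particular $T_xY^\perp$ is
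the kernel of $\beta|_{T_xY}$.

Let $N$ be the normal bundle of $\cC$ in $\PP(T_xY)$; it has rank $n-b$. A
quadratic form on $T_xY$ vanishing on $\cC$ gives a section of $N^*(2)$,
whose zeros are the points of $\cC$ in the kernel of the form. For
$\beta|_{T_xY}$ the zero set is $\PP^{b-1}$, of codimension $n-b$. So the top
Chern class of $N^*(2)$ has positive degree, and every section vanishes in
dimension at least $b-1$. Thus all the Hessians of $Y$ at $x$ have corank at
least $b$, and one has corank $b$. Hence $\df Y=b$.
\epf

\subsection{The case of quadrics: the dual hypersurface}
In this subsection and the next we are in case (II).

\begin{lm}\label{index}
The hypersurface $X^\vee$ is normal, with singular locus $S$, and
$\psi^{-1}(S)=M$. We have
$$2n=f(r-1),\qquad -K_X=(n+f/2)L,\qquad \Pic X=\zed L .$$
\end{lm}
\pf
A general $\PP^3\subset\PP$ misses $S$. Its preimage in $\Lambda$ is an
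irreducible surface, unramified over $\PP^3$. By the Fulton-Hansen theorem
\cite{FH} it is embedded. So $X^\vee$ is smooth in codimension two, hence
normal. By Zariski's Main Theorem, $\psi^{-1}(S)=M$ and $\psi$ is an
isomorphism elsewhere.

Thus ${\rm div}\,G$ is a multiple of $M$. Both have degree $-1$ on the lines
in $F$, so $M={\rm div}\,G\sim(r-1)h-L$. Comparing $R=fM$ with (\ref{can}) in
$\Pic\Lambda=\Pic X\oplus\zed h$ gives the two formul\ae. A Fano manifold of
dimension $2n$ and index at least $n+1$ has Picard number one, unless it is
$\PP^n\times\PP^n$ \cite{Wi}.
\epf

\begin{lm}\label{mb}
The quadric $F$ is smooth. Outside a subset of codimension two in $S$, the
variety $S$ is smooth and $X^\vee$ has transversally an ordinary double point
along it.
\end{lm}
\pf
As $S$ has codimension $f+2$, the second claim amounts to saying that the
matrix $\Phi''(p)$ of second derivatives has rank $f+2$. Differentiating
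(\ref{grad}) at $(x,p)\in M$ gives $\Phi''(p)\circ d\psi=dG\otimes x$. So if
$M$ is smooth at $(x,p)$, then $x\in{\rm Im}\,\Phi''(p)$. Since
$\langle x,d\psi\rangle=0$, the point $x$ is isotropic for the inverse form
on this image.

For general $p$, the matrix $\Phi''(p)$ kills the tangent space of $S$. So
its projectivized image lies in $\Pi$. It also contains $F$. Hence the rank
is $f+2$, and $F$ is the smooth quadric defined by the inverse form.

We claim that the rank is $f+2$ as soon as $M$ is smooth at one point $y$
over $p$. The cokernel of $\beta$ is Cohen-Macaulay of codimension one. At
the generic point of $M$ it is an $\cO_M$-module of rank $f$, since $R=fM$.
So it is a maximal Cohen-Macaulay $\cO_M$-module, and is free at $y$. Thus
$\dim\ker d\psi=f$ at $y$, and the scheme $\psi^{-1}(p)$ is smooth of
dimension $f$ there. By the first paragraph, the rank is at least $f+1$.

Suppose that it equals $f+1$. Approach $p$ along an arc of general points of
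$S$. The quadrics $F$ are defined, in their spans, by the adjugates of
matrices of size $f+2$ which tend to a matrix of corank one. So their flat
limit is the double of the linear space $\PP({\rm Im}\,\Phi''(p))$. This is a
subscheme of $\psi^{-1}(p)$ with a tangent space of dimension $f+1$ at $y$,
a contradiction. The claim is proved.

Since $X$ is not a quadric, $\dim S\geq1$. Let $Z$ be the section of $X^\vee$
by a general $\PP^{f+3}$. Let $\Lambda'=\psi^{-1}(Z)$, which is smooth of
dimension $f+2$, and let $M'=M\cap\Lambda'$. By (\ref{can}) and Lemma
\ref{index},
$$K_{\Lambda'}=\psi^*K_Z+(f-1)M' .$$
Let $p$ be any point of the curve $S\cap Z$. As $M$ is irreducible,
$\psi^{-1}(p)$ has dimension $f$, so codimension two in $\Lambda'$.

By inversion of adjunction \cite[Theorem 1.6]{EMY}, the minimal log
discrepancy of $Z$ at $p$ equals that of the pair $(\PP^{f+3},Z)$. Blowing up
the singular point $p$ shows that the latter is at most $f+1$. So some
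divisor $E$ over $Z$, centered at $p$, has log discrepancy
$$f+1\geq a(E,Z)=a(E,\Lambda')+(f-1)\,{\rm ord}_EM'
\geq2+(f-1)\,{\rm ord}_EM' .$$
Hence ${\rm ord}_EM'=1$. So $M'$, and with it $M$, is smooth at some point
over $p$, and the claim applies.
\epf

The rulings of the quadrics $F$ form a double cover of an open subset of $S$.

\begin{lm}\label{onto}
If this cover is trivial, then $H^f(X)\to H^f(F)$ is surjective.
\end{lm}
\pf
Keep $Z$ as above, and normalize intersection complexes to start in degree
zero. By Lemma \ref{mb}, the cone of $\rat_Z\to IC_Z$ is ${\cal H}[-f]$,
where ${\cal H}$ is a local system of rank one on $S\cap Z$. Its stalk is
$H^f$ of the transversal link, namely $H^f(F)/\rat L^{f/2}$. By hypothesis
${\cal H}$ is constant. In the exact sequence
$$I\!H^f(Z)\to H^0(S\cap Z,{\cal H})\to H^{f+1}(Z)$$
the last group is zero, because $Z$ is a hypersurface of dimension $f+2$ and
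$f+1$ is odd. By the Lefschetz theorem for intersection cohomology
\cite[$\S$7]{GM}, $I\!H^f(X^\vee)=I\!H^f(Z)$. So some class in
$I\!H^f(X^\vee)$ is non-zero on the link.

By the Decomposition Theorem for $\psi$, the same holds for some class in
$H^f(\Lambda)$. The link is a circle bundle over $F$ with Euler class $-L$.
So the restriction of this class to $F$ is not a multiple of $L^{f/2}$.
Finally, $H^*(\Lambda)$ is generated over $H^*(X)$ by $h$, and $h|_F=0$.
\epf

\begin{pr}\label{caseII}
If $f=2$, then $\theta\cdot\cC=\pm2$ and $X$ is as in {\rm (c)}, with
$r=n+1$. If $f\geq4$, the two rulings of $F$ are not homologous in $X$.
\end{pr}
\pf
We use the notation preceding (\ref{spec}), with $\cC$ the variety of all
lines through $x$. As $X$ is oriented, $a_0\oplus b_0$ inherits a preferred
ruling from the forms $\beta_z$. It does not depend on the sign of $\tau$,
since $f$ is even. This matches the rulings of $(W,a_0)$ with those of
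$(T_xX/W,b_0)$, continuously over an open subset of $M$.

Every $\beta_z$ vanishes on $\cC$. So the scheme $\cC\cap\PP(W)$ lies in the
smooth quadric $\{a_0=0\}$. It contains the lines of $F$ through $x$, hence
equals this quadric. In particular, the rulings of $(W,a_0)$ are those of
$F$.

Let $l\subset F$ be a line through $x$. Along $l$ the form $\beta$ is a map
$S^2T_X|_l\to\cO(1)$, so $T^+_l$ is isotropic for $\beta_0$. We have
$\dim T^+_l=n+f/2-1$ and $\dim(T^+_l\cap W)=f-1$. So the image $U_l$ of
$T_l^+$ in $T_xX/W$ is maximal isotropic.

Suppose that all the $U_l$ belong to the same ruling. This is automatic if
$f\geq4$, since the lines $l$ then form a connected family. We obtain a
preferred ruling of $T_xX/W$, hence of $F$. As $F$ is irreducible, the double
cover of $S$ is trivial, and Lemma \ref{onto} applies. This settles the case
$f\geq4$. For $f=2$ it would give $b_2(X)\geq2$, against Lemma \ref{index}.

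So for $f=2$ the two lines $l,l'$ give opposite rulings both of $W$ and of
$T_xX/W$. Then $l\oplus U_l$ and $l'\oplus U_{l'}$ belong to the same ruling
of $Q_0$. By (\ref{limit}) and (\ref{spec}), $\theta\cdot\cC=\pm2$. The other
assertions follow from Lemma \ref{index}.
\epf

\subsection{The case of quadrics: the homogeneous manifolds}
Let $Y$ be a nonlinear projective manifold of dimension $m$, with secant
defect $\delta=2m+1-\dim{\rm Sec}\,Y$. It projects isomorphically into
$\PP^{2m+1-\delta}$. So Barth's theorem \cite{Ba} gives
\begin{equation}\label{barth}
b_j(Y)\geq2\ \Longrightarrow\ \delta\leq j .
\end{equation}
One calls $Y$ an {\em LQEL manifold} if two general points lie on a quadric
of dimension $\delta$ contained in $Y$. For $\delta>0$ these quadrics are
smooth and form an irreducible family. They are the components of the general
entry loci. We use the following results of Ionescu and Russo.

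- If two general points of $Y$ lie on an irreducible conic $C$, then
$-K_Y\cdot C\leq m+\delta$, with equality if and only if $Y$ is LQEL
\cite[Proposition 3.2]{IR1}.

- If in addition $b_2(Y)\geq2$, then $Y$ is, up to isomorphic projection, a
Segre product, a hyperplane section of one, or an inner projection of a
quadratic Veronese variety \cite[Theorem 2.2]{IR2}. In the last two cases
$-K_Y\cdot C=m+1$.

- If $Y$ is LQEL and $\delta\geq3$, then $Y$ is Fano of Picard number one.
Its variety of lines $\cC\subset\PP^{m-1}$ through a general point is LQEL of
secant defect $\delta-2$, is linearly normal, and has
${\rm Sec}\,\cC=\PP^{m-1}$ (\cite[Theorem 2.3]{Ru},
\cite[Proposition 1.3]{IR1}).

\begin{lm}\label{lqel}
Let $Y$ be LQEL, with $\delta\geq2$ even and $b_\delta(Y)\geq2$. Then $Y$ is,
with its standard polarization, a quadric, or $\PP^a\times\PP^b$
$(\delta=2)$, or $\Gr(2,k)$ $(\delta=4)$, or ${\mathbb S}$ $(\delta=6)$, or
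the Cayley plane $(\delta=8)$.
\end{lm}
\pf
For $\delta=2$ this follows from the first two results above. Let
$\delta\geq4$. We show that $H^\delta(Y)$ injects into the cohomology of the
general quadric.

Project $Y$ into $\PP^{2m+1-\delta}$ and choose a general point $o$ there.
Let $\Gamma\subset Y\times Y$ be the closure of the set of pairs of distinct
points collinear with $o$. It has dimension $\delta$, and its two projections
are unions of general quadrics of the family. Off the diagonal $\Delta$, it is
the preimage of the diagonal of $\PP^{2m-\delta}$ under projection from $o$.
So, for some class $\epsilon$ on $Y$,
$$[\Gamma]=\sum_{a+b=2m-\delta}L^a\times L^b-\Delta_*\epsilon .$$
Let $\alpha\in H^\delta(Y)$ vanish on the quadrics. From $\Gamma_*\alpha=0$
we get $\epsilon\alpha\in\rat L^{m-\delta/2}$. From
$\alpha\cdot\Gamma_*1=0$ we get $\epsilon\alpha=(\deg Y)L^{m-\delta}\alpha$.
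By Hard Lefschetz, $\alpha$ is a multiple of $L^{\delta/2}$, hence zero.

So the two rulings of the quadric are not homologous in $Y$. Their members
through a general point are cones over linear subspaces of $\cC$. These
subspaces are then not homologous in $\cC$, so $b_{\delta-2}(\cC)\geq2$. By
induction $\cC$ is in the list.

Since $\cC$ is linearly normal and its secant variety fills the space, it is
a quadric, $\PP^1\times\PP^{k-3}$, $\Gr(2,5)$ or ${\mathbb S}$. These are the
varieties of lines through a point of a quadric, $\Gr(2,k)$, ${\mathbb S}$
and the Cayley plane. By Mok's theorem \cite{Mok}, an irreducible Hermitian
symmetric space is determined by this variety, at a general point, among Fano
manifolds of Picard number one.
\epf

\begin{pr}\label{big}
If $f\geq4$, then $X$ is as in {\rm (a)}.
\end{pr}
\pf
The variety $\cC\subset\PP^{2n-1}$ is smooth of dimension $n+f/2-2\geq n$,
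hence irreducible. By Proposition \ref{caseII}, $b_f(X)\geq2$ and, as above,
$b_{f-2}(\cC)\geq2$. By (\ref{barth}), $\delta(X)\leq f$ and
$\delta(\cC)\leq f-2$. The second inequality says that
${\rm Sec}\,\cC=\PP^{2n-1}$. Therefore two general points of $X$ lie on an
irreducible conic $C$ (\cite[Theorem 3.14]{HK}; compare
\cite[Proposition 3.5]{IR1}). Now
$$2n+f=-K_X\cdot C\leq2n+\delta(X)\leq2n+f .$$
So $X$ is LQEL with $\delta=f$, and Lemma \ref{lqel} applies. The manifolds
${\mathbb S}$ and $\Gr(2,k)$, $k$ odd, are excluded because they are dual
defective.
\epf

Propositions \ref{suff}, \ref{types}, \ref{caseI}, \ref{caseII} and \ref{big}
prove Theorem \ref{class}.

\section{Relation with the HC: undetected classes are algebraic}
\label{hc}

\begin{tm}\label{alg}
If $X$ is exceptional, then $\Hp(X,\rat)$ is spanned by the class of an
algebraic cycle.
\end{tm}
\pf
In case (a) all the cohomology is algebraic. In the other cases $X$ has
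unbalanced lines, by Propositions \ref{suff}, \ref{caseI} and \ref{caseII}.
Let $\zeta\neq0$ be primitive. Let ${\cal J}\subset\fX$ be the closure of the
union of the cones $J_x\times\{p\}$, for general $(x,p)\in\Lambda$. It has
codimension $n$ and lies over $X^\vee$. By the projective bundle formula for
Chow groups,
$$[{\cal J}]=\sum_j q^*\alpha_j\cdot h^j$$
with $\alpha_j\in H^{2n-2j}(X)$ algebraic. Since ${\cal J}$ misses $X_t$, the
class $\alpha_0$ is primitive. We have $q_*h^{d-1}=1$, $q_*h^d=L$ and
$L\zeta=0$. Hence
$$\alpha_0\cdot\zeta=[{\cal J}]\cdot q^*\zeta\cdot h^{d-1}
=r\,\zeta\cdot J_x ,$$
which is not zero by Lemma \ref{unb}. So $\alpha_0$ spans
$\Hp(X,\rat)\simeq\rat$.
\epf

Together with Theorem \ref{detect}, this gives a statement with no hypothesis
on $X$ or on the embedding.

\begin{cor}
Let $\zeta\in H^{2n}(X,\rat)$ be primitive. Either $\zeta$ is algebraic, or
$s(\zeta)\neq0$ and, for every $p$, the invariant $s(\zeta)_p$ vanishes if
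and only if $\zeta|_{X_p}$ does.
\end{cor}

\end{document}
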